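\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\mathcal{G}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\noindent{\bf Proof.}\ }
\newcommand{\QED}{\par\hfill Q.E.D.\par}

\begin{document}
\title{On defining relations of the contragredient Lie superalgebra\\
of an arbitrary complex matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Introduction.}
This paper concerns the contragredient Lie superalgebra $\g$ attached to an arbitrary complex matrix $A=(A_{ij})$ and arbitrary parities. We construct minimal defining relations of $\g$ by one closed formula. We also show that the formula gives all relations in the lowest degrees to which it applies. No condition of symmetrizability, integrality or sign is imposed on $A$.

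For symmetrizable $A$, the Casimir operator shows that a minimal relation of degree $\beta$ can exist only if $(\beta,\beta)=2(\rho,\beta)$. This criterion underlies the simplicity theorem of Kac [K1] and the theorem of Gabber--Kac [GK]. Yamane [Y] combined it with reflections to present the affine Lie superalgebras. Without symmetrizability the criterion is not available. Chen--Su--Yang [CSY] recently proved that Serre's relations suffice for every generalized Cartan matrix, by a positivity argument. The method of reflections has been developed by Gorelik--Hinich--Serganova [GHS]. Both methods require strong conditions on $A$. The description of the relations for more general matrices is listed as an open problem by Grozman--Leites [GL].

We replace the Casimir equation by a system of equations. For $\beta=\al_{i(1)}+\cdots+\al_{i(n)}$, these are the Bethe equations
$$
\sum_{b\ne a}\frac{A_{i(a)i(b)}}{t_a-t_b}=0\qquad(1\le a\le n).
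$$
Solutions are considered up to affine transformations of the line. With $\ep(\sigma)$ denoting the sign of a permutation $\sigma$ on the odd letters, put
$$
\Phi_\beta(t)=\sum_{\sigma}\ep(\sigma)\,
\frac{e_{i(\sigma1)}e_{i(\sigma2)}\cdots e_{i(\sigma n)}}
{(t_{\sigma1}-t_{\sigma2})(t_{\sigma2}-t_{\sigma3})\cdots(t_{\sigma(n-1)}-t_{\sigma n})}.
$$

The first main result (Theorem 1.3.1) holds for every $A$ and every degree. If $t$ is an isolated solution whose symmetries satisfy a sign condition, then $\Phi_\beta(t)=0$ is a relation of $\g$ which {\it does not follow from relations of lower degree}. Inequivalent solutions give independent relations, and multiple solutions contribute through derivatives of $\Phi_\beta$.

The second main result (Theorem 1.3.2) is a converse. Suppose that the equations have no solution in any connected degree below $\beta$. Then there are only finitely many solutions in degree $\beta$, and they give all the minimal relations of that degree.

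Serre's relations correspond to a regular polygon with its centre. Yamane's quartic relation corresponds to the configuration $(-1,0,0,1)$. We also show that the criterion for a relation changes its nature outside the symmetrizable case. In degree $\al_1+\cdots+\al_n$, a first relation appears on an irreducible variety of codimension {\it two} in the space of matrices (Theorem 5.2.1). Finally we give non-symmetrizable matrices of size three with an explicit infinite sequence of minimal relations (Theorem 5.3.1).

These results fall short of a complete presentation of $\g$ for every $A$. Beyond the degrees covered by Theorem 1.3.2, we do not determine the relations which are not attached to isolated solutions (see 5.1).

The function $\Phi_\beta$ and the expansion of the contravariant form over trees go back to Schechtman--Varchenko [SV]. For symmetrizable matrices the Bethe equations are the critical point equations of a master function. In that setting it is known that Bethe vectors are singular [RV] and that their norm is a Hessian [MV]; see [MTV] for multiple critical points. Koszul complexes were used to compare critical sets with the cohomology of arrangements by Cohen--Denham--Falk--Varchenko [CDFV] and Dimca [Di]. For a general matrix there is no master function. Our proof of minimality rests on the observation that one Laplacian matrix is a B\'ezout matrix of the equations and also has minors which annihilate the lower relations. The converse is proved by a vanishing theorem on a De Concini--Procesi model.

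\section{Preliminaries and statement of the results}

\hd{1.1.}
Let $I$ be a finite set, $A=(A_{ij})_{i,j\in I}$ a complex matrix and $p:I\to\mathbb{Z}/2\mathbb{Z}$ a function. Choose a vector space $\mathcal{H}$, linearly independent $h_i\in\mathcal{H}$ and linearly independent $\al_j\in\mathcal{H}^*$ such that $\al_j(h_i)=A_{ij}$. Let $\widetilde\g$ be the Lie superalgebra generated by the even space $\mathcal{H}$ and elements $e_i,f_i$ of parity $p(i)$, with the relations
$$
[h,h']=0,\quad [h,e_i]=\al_i(h)e_i,\quad [h,f_i]=-\al_i(h)f_i,\quad [e_i,f_j]=\delta_{ij}h_i .
$$
The $e_i$ generate a free Lie superalgebra $\tN$. The contragredient Lie superalgebra $\g$ is the quotient of $\widetilde\g$ by the largest ideal meeting $\mathcal{H}$ trivially [K2]. That ideal is the sum of an ideal $r\subset\tN$ and the corresponding ideal in the $f_i$. The ideal $r$ is determined by the following rule.

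\smallskip\noindent
(1.1.1) {\it No $e_i$ lies in $r$. A homogeneous $x\in\tN$ of height at least two lies in $r$ if and only if $[f_i,x]\in r$ for all $i$.}
\smallskip

Put $\mathcal{N}=\tN/r$ and
$$
\Rel_\beta=\bigl(r/[\tN,r]\bigr)_\beta .
$$
Homogeneous elements form a minimal set of generators of the ideal $r$ of $\tN$ exactly when their classes form a basis of $\bigoplus_\beta\Rel_\beta$. We call $\Rel_\beta$ the space of {\it minimal relations} of degree $\beta$.

If $A_{ij}=A_{ji}=0$, where $i=j$ is allowed, then $[e_i,e_j]\in r$. Let $r^0\subset r$ be the ideal generated by these trivial relations.

\hd{1.2.}
Fix $\beta=\al_{i(1)}+\cdots+\al_{i(n)}$ and put $S=\{1,\dots,n\}$. We call $i(a)$ the colour and $p(i(a))$ the parity of the point $a\in S$. We write $A_{ab}$ for $A_{i(a)i(b)}$. Let $\Gamma$ be the graph on $S$ in which distinct points $a,b$ are joined if $(A_{ab},A_{ba})\ne(0,0)$. We say that $\beta$ is {\it connected} if $n\ge2$ and $\Gamma$ is connected. If $\Gamma$ is disconnected, then $\tN_\beta\subset r^0$. So we assume that $\beta$ is connected.

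Let $V=\C^S/\C\mathbf{1}$, where $\mathbf{1}=(1,\dots,1)$. Let $U\subset V$ be the set where $t_a\ne t_b$ for all edges $ab$ of $\Gamma$. For $a\in B\subset S$, define regular functions on $U$ by
$$
\chi^B_a(t)=\sum_{b\in B\setminus a}\frac{A_{ab}}{t_a-t_b},\qquad \chi_a=\chi_a^S .
$$
The {\it Bethe scheme} $Z_\beta$ is the closed subscheme of $U/\C^*$ defined by $\chi_1=\cdots=\chi_n=0$. Fix an edge $cd$. Then $U/\C^*$ is identified with the affine variety
$$
W=\{t\in U\mid t_c=1,\ t_d=0\}
$$
of dimension $n-2$.

Let $Z^0_\beta$ be the open and closed subscheme of $Z_\beta$ formed by its isolated points. Let $\cA_S$ be the space of functions of degree $1-n$ on the inverse image of $Z^0_\beta$ in $U$. Restriction to $W$ identifies $\cA_S$ with the direct sum of the local rings of $Z_\beta$ at its isolated points.

For a permutation $\sigma$ of $S$, let $\ep(\sigma)=(-1)^k$, where $k$ is the number of inversions among the odd points in the sequence $\sigma1,\dots,\sigma n$. Let $\fS$ be the group of permutations which preserve colours. Then $\ep$ restricts to a character of $\fS$. For an $\fS$-module $M$, denote by $M^\ep$ the subspace on which $\fS$ acts by $\ep$. Put $\cA_\beta=\cA_S^\ep$.

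\hd{1.3.}
Let $\Phi_\beta$ be the function defined in the introduction. We shall see in \S2 that it takes values in $\tN_\beta$, and that modulo $r^0$ it is regular on $U$. It has degree $1-n$ and transforms by $\ep$ under $\fS$. Hence every linear form $\mu$ on $\cA_\beta$ gives an element $\mu(\Phi_\beta)\in(\tN/r^0)_\beta$. Note that $r^0_\beta\subset[\tN,r]$, because $\beta$ is connected.

\hd{Theorem 1.3.1.}
{\it Let $A$ and $p$ be arbitrary and let $\beta$ be connected. Then $\mu(\Phi_\beta)\in r/r^0$ for all $\mu\in\cA_\beta^*$, and the map
$$
\cA_\beta^*\longrightarrow\Rel_\beta,\qquad\mu\longmapsto\mu(\Phi_\beta)\eqno{(1.3.1)}
$$
is injective.}

\medskip
We write $\gamma<\beta$ if $\beta-\gamma$ is a non-empty sum of simple roots.

\hd{Theorem 1.3.2.}
{\it Let $\beta$ be connected, and assume that $Z_\gamma$ is empty for every connected $\gamma<\beta$. Then $r_\gamma=r^0_\gamma$ for all $\gamma<\beta$, the scheme $Z_\beta$ is finite, and the map (1.3.1) is bijective.}

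\medskip
In particular, if all the Bethe schemes are empty, then $r=r^0$.

Call a solution $t\in U$ {\it admissible} if $\zeta^{n-1}=\ep(g)$ whenever $g\in\fS$ and $\zeta\in\C^*$ satisfy $gt=\zeta t$ in $V$. A solution without symmetries is admissible. Call two solutions {\it equivalent} if they lie in one orbit of $\fS\times\C^*$.

\hd{Corollary 1.3.1.}
{\it Let $t^1,\dots,t^k$ be pairwise inequivalent admissible solutions which are isolated in $Z_\beta$. Then $\Phi_\beta(t^1),\dots,\Phi_\beta(t^k)$ are linearly independent in $\Rel_\beta$.}
\pf
Take an element of $\cA_S$ which is supported on $\C^*t^j$ and has the value $1$ at $t^j$. By admissibility, its projection to $\cA_S^\ep$ is non-zero at $t^j$. This projection vanishes at $t^l$ for $l\ne j$. So the evaluations at $t^1,\dots,t^k$ are independent in $\cA^*_\beta$, and Theorem 1.3.1 applies.
\QED

\section{Relations and rational functions}

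\hd{2.1.}
We first remove the parities and the repeated colours. Apply 1.1 to the matrix $(A_{ab})_{a,b\in S}$, with all generators even. Denote its positive generators by $x_a$ and its negative generators by $y_a$. For non-empty $B\subset S$, consider the elements of degree one in each $x_a$ $(a\in B)$ and of degree zero in the other generators. Let
$$
L_B,\quad R_B,\quad R'_B,\quad R^0_B
$$
be the spaces of such elements in $\tN$, $r$, $[\tN,r]$ and $r^0$ respectively, taken for this matrix. For $|B|\ge2$ put $\partial_a=-\ad\,y_a:L_B\to L_{B\setminus a}$. Thus $\partial_a[x_a,x_b]=A_{ab}x_b$. We have $R_{\{a\}}=0$ and, for $|B|\ge2$,
$$
R_B=\bigcap_{a\in B}\partial_a^{-1}(R_{B\setminus a}),\qquad
R'_B=\sum_{a\in B}[x_a,R_{B\setminus a}].\eqno{(2.1.1)}
$$
Define a linear map on associative words by
$$
\pi(x_{\sigma1}\cdots x_{\sigma n})=\ep(\sigma)\,e_{i(\sigma1)}\cdots e_{i(\sigma n)},
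$$
and similarly for the subsets of $S$.

\hd{Lemma 2.1.1.}
{\it The map $\pi$ induces an isomorphism $L_S^\ep\to\tN_\beta$. It takes the $\ep$-parts of $R_S$, $R'_S$ and $R^0_S$ onto $r_\beta$, $[\tN,r]_\beta$ and $r^0_\beta$ respectively.}
\pf
We have $\pi(gx)=\ep(g)\pi(x)$ for $g\in\fS$. The group $\fS$ permutes the words $x_{\sigma1}\cdots x_{\sigma n}$ freely, and its orbits correspond to the words of degree $\beta$ in the $e_i$. So $\pi$ is injective on the $\ep$-part. It takes Lie monomials to super Lie monomials up to sign. This proves the first assertion.

Let $\theta_a$ be supercommuting variables with the parities of the points $a$ and with $\theta_a^2=0$. The substitution $x_a\mapsto\theta_a\otimes e_{i(a)}$ takes $x\in L_S$ to $\pm\theta_1\cdots\theta_n\otimes\pi(x)$, with a sign independent of $x$. If $\eta$ is a further variable of parity $p(i)$, then the even derivation $\ad(\eta\otimes f_i)$ acts as $\pm\sum_{i(a)=i}\eta\theta_a\partial_a$. For $x\in L_S^\ep$ all the terms of this sum are equal. Hence $[f_i,\pi(x)]$ is a non-zero multiple of $\pi(\partial_ax)$ for any $a$ of colour $i$. Moreover $\partial_ax\in L^\ep_{S\setminus a}$.

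By (1.1.1), (2.1.1) and induction on $n$, an element $x\in L_S^\ep$ therefore lies in $R_S$ if and only if $\pi(x)\in r$. The other two assertions follow by taking brackets, since $\pi(M)=\pi(M^\ep)$ for every $\fS$-submodule $M\subset L_S$.
\QED

\hd{2.2.}
For non-empty $B\subset S$ put
$$
\Phi_B(t)=\sum\frac{x_{b_1}\cdots x_{b_k}}{(t_{b_1}-t_{b_2})\cdots(t_{b_{k-1}}-t_{b_k})},
$$
where the sum runs over the orderings $b_1,\dots,b_k$ of $B$. Then $\pi(\Phi_S)=\Phi_\beta$. For $a\in B$ and $|B|\ge2$ we have
$$
\Phi_B=\sum_{b\in B\setminus a}\frac1{t_a-t_b}\;\Phi_{B\setminus a}\big|_{x_b\to[x_a,x_b]}.\eqno{(2.2.1)}
$$
Indeed, inserting $a$ between consecutive letters $u,v$ multiplies the coefficient of a word by $(t_u-t_a)^{-1}+(t_a-t_v)^{-1}$, and one of these two terms is absent at either end of the word. It follows from (2.2.1) that $\Phi_B$ takes values in $L_B$ and that
$$
\partial_a\Phi_B=\chi_a^B\,\Phi_{B\setminus a},\qquad
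\lim_{t_a\to\infty}t_a\Phi_B=[x_a,\Phi_{B\setminus a}].\eqno{(2.2.2)}
$$

By the second formula and induction, the values of $\Phi_B$ span $L_B$. We may therefore identify $\ell\in L_B^*$ with the rational function $\ell(\Phi_B)$. The {\it function of a forest} is $\prod(t_a-t_b)^{-1}$, the product being taken over its edges. The functions of all trees on $B$ span a space of dimension $(|B|-1)!$ (see [SV]). This space contains $L_B^*$, which has the same dimension. So the two spaces are equal.

Put
$$
F_B=(R^0_B)^\perp,\qquad G'_B=(R'_B)^\perp,\qquad G_B=R_B^\perp .
$$
By (2.2.1), the values of the residue of $\Phi_B$ along $t_a=t_b$ span the part of $L_B$ lying in the ideal generated by $[x_a,x_b]$. Hence $F_B$ consists of the elements of $L_B^*$ which are regular on $U$. In particular $\Phi_S$ is regular on $U$ modulo $R^0_S$. We have $F_B=0$ if $B$ is disconnected in $\Gamma$. By (2.1.1) and (2.2.2),
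$$
G_{\{a\}}=\C,\qquad G_B=\sum_{a\in B}\chi^B_a\,G_{B\setminus a}\quad(|B|\ge2).\eqno{(2.2.3)}
$$

We have $G_S\subset G'_S\subset F_S$, and (2.2.3) shows that $G_S$ vanishes on the Bethe scheme. So restriction of functions gives an $\fS$-linear map
$$
(R_S/R'_S)^*=G'_S/G_S\longrightarrow\cA_S.\eqno{(2.2.4)}
$$
Its transpose is $\mu\mapsto\mu(\Phi_S)$. By Lemma 2.1.1, the $\ep$-part of the transpose is (1.3.1). Thus Theorem 1.3.1 will follow from the surjectivity of (2.2.4).

\hd{2.3.}
By a {\it cluster} we mean a subset $B\subset S$ with $|B|\ge2$ on which $\Gamma$ induces a connected graph. Let $\Delta_B\subset V$ be the subspace where all $t_a$ $(a\in B)$ are equal, and let $\ord_B$ be the order of vanishing along $\Delta_B$. The subspaces $\Delta_B$ form a building set in the sense of [DP]. Let $Y$ be the closure of the image of $U$ in $V\times\prod_B\mathbb{P}(V/\Delta_B)$, and let $\varpi:Y\to V$ be the projection. These definitions make sense for any graph. We use the following results of De Concini--Procesi [DP].

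\smallskip
(W1) The variety $Y$ is smooth. The complement of $U$ in $Y$ is a normal crossing divisor with one component $D_B$ for each cluster $B$. The valuation of $D_B$ is $\ord_B$, and the scheme $\varpi^{-1}(\Delta_C)$ is the divisor $\sum_{B\supset C}D_B$.

(W2) If $D_B$ meets $D_C$, then $B$ and $C$ are disjoint or one contains the other.

(W3) If $\Gamma$ is connected, then $X=D_S=\varpi^{-1}(0)$ is a smooth projective compactification of $U/\C^*$. The variety $Y$ is the total space of a line bundle with zero section $X$, and $\C^*$ acts by scaling the fibres.
\smallskip

Let $\Gamma$ be connected and let $\cL=\cO_Y(\sum_Bm_BD_B)$. Grade cohomology by the degree of homogeneity in $t$. By (W3) we have:

\smallskip\noindent
(2.3.1) {\it The cohomology $H^*(Y,\cL)$ lies in degrees $\ge-m_S$, and its part of degree $-m_S$ is $H^*(X,\cL|_X)$. The local cohomology $H^*_X(Y,\cL)$ lies in degrees $<-m_S$.}
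\smallskip

For $T\subset S$ put
$$
\cL_T=\cO_Y\Bigl(\sum_B(|B\setminus T|-1)D_B\Bigr).
$$

\hd{Lemma 2.3.1.}
{\it We have $H^q(X,\cL_\emptyset|_X)=0$ for $q>0$, and $H^0(X,\cL_\emptyset|_X)=F_S$. Thus $F_S$ consists of the $\phi\in\cO(U)$ which are homogeneous of degree $1-n$ and satisfy $\ord_B\phi\ge1-|B|$ for all clusters $B$.}
\pf
Since $\Delta_B$ has codimension $|B|-1$, a constant volume form on $V$ identifies $\cL_\emptyset$ with the sheaf of logarithmic forms of top degree on $Y$. Taking the residue along $X$ identifies $\cL_\emptyset|_X$ with the corresponding sheaf on $X$. For a normal crossing compactification of the complement of a projective arrangement, the sheaves of logarithmic forms have no higher cohomology. Their global sections are spanned by products of forms $d\log(l/l')$, where $l,l'$ are equations of the hyperplanes [ESV].

Hence the higher cohomology vanishes, and $H^0$ is spanned by the functions of the spanning trees of $\Gamma$. These functions lie in $F_S$. Conversely, the elements of $F_S$ satisfy the stated bounds, because a tree has at most $|B|-1$ edges inside $B$.
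\QED

\section{Minimality of the relations}

\hd{3.1.}
For $t,s\in U$ put
$$
w_{ab}=\frac{A_{ab}}{(t_a-t_b)(s_a-s_b)}
$$
if $ab$ is an edge, and $w_{ab}=0$ otherwise. Let $\Lambda=\Lambda(t,s)$ be the Laplacian matrix defined by $(\Lambda v)_a=\sum_bw_{ab}(v_a-v_b)$. Writing $\chi$ for the column $(\chi_a)$, we have
$$
\Lambda\mathbf{1}=0,\qquad\Lambda s=\chi(t),\qquad\Lambda t=\chi(s).\eqno{(3.1.1)}
$$
For $o\in B\subset S$ put $\tau_{B,o}(t,s)=\sum\prod_{a\to b}w_{ab}$. The sum runs over the trees on $B$, with all edges directed towards $o$.

\hd{Lemma 3.1.1.}
{\it We have $\tau_{B,o}\in G_B\otimes\cO(U)$, where the first factor refers to $t$ and the second to $s$.}
\pf
Each term of $\tau_{B,o}$ is a constant times the function of a tree in $t$ times the function of the same tree in $s$. So there is a bilinear form on $L_B$ such that $\tau_{B,o}=\langle\Phi_B(t),\Phi_B(s)\rangle_B$.

Let $a\ne o$. Multiply $\tau_{B,o}$ by $s_a$ and let $s_a\to\infty$. Only the trees in which $a$ is a leaf contribute, and the limit is $\chi^B_a(t)\,\tau_{B\setminus a,o}$. By (2.2.2) this means
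$$
\langle x,[x_a,y]\rangle_B=\langle\partial_ax,y\rangle_{B\setminus a}\qquad(x\in L_B,\ y\in L_{B\setminus a}).
$$
For $|B|\ge2$, the elements $[x_a,y]$ with $a\ne o$ span $L_B$. By (2.1.1) and induction, $\langle R_B,L_B\rangle_B=0$.
\QED

\medskip
Put $J=\sum G_B\,G_{S\setminus B}$, where $B$ runs over the non-empty proper subsets of $S$.

\hd{Lemma 3.1.2.}
{\it Every minor of $\Lambda$ of size $n-2$ lies in $J\otimes\cO(U)$.}
\pf
We use the all minors matrix tree theorem [C]. It states that the minor obtained by deleting the rows $a,b$ and the columns $u,v$ is, up to an overall sign,
$$
\sum_{B\ni u,\ B\not\ni v}\tau_{B,a}\,\tau_{S\setminus B,b}
-\sum_{B\ni v,\ B\not\ni u}\tau_{B,a}\,\tau_{S\setminus B,b},
$$
where in both sums $a\in B$ and $b\notin B$. Now apply Lemma 3.1.1.
\QED

\hd{3.2.}
The next lemma recognizes the functions which annihilate all consequences of lower relations.

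\hd{Lemma 3.2.1.}
{\it If $\phi\in\cO(U)$ satisfies $(t_a-t_b)\phi\in J$ for all $a,b\in S$, then $\phi\in G'_S$.}
\pf
The elements of $J$ are linear combinations of functions of forests with $n-2$ edges. So $\phi$ is homogeneous of degree $1-n$. Let $B\ne S$ be a cluster, and choose $a\in B$ and $b\notin B$. Then
$$
\ord_B\phi=\ord_B\bigl((t_a-t_b)\phi\bigr)\ge1-|B| .
$$
By Lemma 2.3.1, $\phi=\ell(\Phi_S)$ for some $\ell\in L_S^*$.

Fix $a$ and $b\ne a$, and let $t_a\to\infty$. By (2.2.2), $(t_a-t_b)\phi$ tends to $\ell([x_a,\Phi_{S\setminus a}])$. On the other hand, the elements of $G_B$ tend to zero if $a\in B$ and $|B|\ge2$. So every element of $J$ tends to an element of $G_{S\setminus a}$. It follows that $\ell([x_a,R_{S\setminus a}])=0$ for every $a$. By (2.1.1), $\ell(R'_S)=0$.
\QED

\hd{3.3. Proof of Theorem 1.3.1.}
We must show that $G'_S\to\cA_S$ is surjective. If $n=2$, then $Z_\beta$ is empty. Assume $n\ge3$.

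At an isolated point of $Z_\beta$, the $\chi_a$ generate an ideal of finite colength in a local ring of dimension $n-2$. So $n-2$ general linear combinations of them form a system of parameters. Choose a constant $(n-2)\times n$ matrix $P$ such that every isolated point of $Z_\beta$ is isolated in the scheme
$$
Z'=\{t\in W\mid P\chi(t)=0\}.
$$
For $z\in Z^0_\beta$ put $Q_z=\cO_{Z',z}$. This is a finite dimensional complete intersection. Since $\cA_S$ is a quotient of $\bigoplus_zQ_z$, it suffices to show that $G'_S\to\bigoplus_zQ_z$ is surjective.

Fix $z$, put $Q=Q_z$, and let $s$ be the tautological $Q$-valued point of $W$. Consider the matrix $M=P\Lambda(t,s)$ over $\cO(U)\otimes Q$. By (3.1.1),
$$
M\mathbf{1}=0,\qquad Mt=P\chi(s)=0,\qquad Ms=P\chi(t).\eqno{(3.3.1)}
$$
Let $M_0$ be the square matrix obtained from $M$ by deleting the columns $c$ and $d$, and put
$$
\phi=\frac{\det M_0}{t_c-t_d}\in\cO(U)\otimes Q .
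$$

{\it Step 1: $\phi\in G'_S\otimes Q$.}
Append to $M$ the two rows given by the $a$-th and $b$-th coordinate functions. Compute the determinant in the basis formed by the standard vectors with indices different from $c,d$, together with $t$ and $\mathbf{1}$. The determinant of this basis is the unit $\pm(t_c-t_d)$. By (3.3.1) the matrix becomes block triangular. We find that the minor of $M$ obtained by deleting the columns $a,b$ equals $\pm(t_a-t_b)\phi$.

By the Cauchy--Binet formula and Lemma 3.1.2, this minor lies in $J\otimes Q$. Applying Lemma 3.2.1 to the coordinates of $\phi$ in a basis of $Q$, we get $\phi\in G'_S\otimes Q$.

{\it Step 2: the image of $\phi$ in $Q_{z'}\otimes Q$ is zero for $z'\ne z$.}
Restrict $t$ to $W$. Then $\phi=\det M_0$, and $s-t$ has zero entries at $c$ and $d$. Let $\delta$ be the column of its other entries. By (3.3.1),
$$
P\chi(t)=M_0\,\delta.\eqno{(3.3.2)}
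$$
By Cramer's rule, $(\det M_0)\,\delta=0$ in $Q_{z'}\otimes Q$. If $z'\ne z$, some entry of $\delta$ is a unit of this local ring. So $\det M_0=0$ there.

{\it Step 3: the image of $\phi$ in $Q\otimes Q$ defines an isomorphism $Q^*\to Q$.}
This is the classical property of the B\'ezoutian [SS]. We recall the argument. The entries of $P\chi(t)$ and those of $\delta$ are two systems of parameters of the Cohen--Macaulay local ring $\cO_{W,z}\otimes Q$, and hence two regular sequences. Wiebe's theorem [Wi] states that, for regular sequences related by (3.3.2),
$$
(P\chi(t)):(\delta)=(P\chi(t),\ \det M_0).
$$
So $\det M_0$ generates the annihilator of the ideal of the diagonal in $Q\otimes Q$. Under $Q\otimes Q=\mathrm{Hom}_\C(Q^*,Q)$, this annihilator is $\mathrm{Hom}_Q(Q^*,Q)$. Since $Q$ is Gorenstein, $Q^*$ is a free $Q$-module of rank one. Hence a generator of $\mathrm{Hom}_Q(Q^*,Q)$ is an isomorphism.

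\smallskip
By Step 1, the functions $(1\otimes\xi)(\phi)$ with $\xi\in Q^*$ lie in $G'_S$. By Steps 2 and 3, their images fill the summand $Q_z$ of $\bigoplus_{z'}Q_{z'}$. As $z$ was arbitrary, the surjectivity follows.
\QED

\section{Completeness in the lowest degrees}

\hd{4.1.}
We first compute the cohomology of the line bundles $\cL_T$.

\hd{Proposition 4.1.1.}
{\it Let $\Gamma$ be connected and let $T$ be a non-empty proper subset of $S$. Then $H^q(X,\cL_T|_X)=0$ for $q>0$. The space $H^0(X,\cL_T|_X)$ is $F_{S\setminus T}$ if $T$ contains no edge, and is zero otherwise.}
\pf
For the moment let $\Gamma$ be any graph on $S$ and let $T$ be any subset. Let $\Gamma'$ be obtained by deleting all edges between $T$ and $S\setminus T$. Denote by $Y'$, $\varpi'$, $D'_C$ and $\cL'_T$ the objects of 2.3 for $\Gamma'$. Every cluster of $\Gamma'$ is a cluster of $\Gamma$, so there is a projection $f:Y\to Y'$.

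By the description of $\varpi^{-1}(\Delta_C)$ in (W1), the multiplicity of $D_B$ in $f^*D'_C$ is one if $C$ is a connected component of $B$ in $\Gamma'$, and is zero otherwise. The sum of the numbers $|C\setminus T|-1$ over the components $C$ with $|C|\ge2$ is at most $|B\setminus T|-1$. Hence $f^*\cL'_T\subset\cL_T$, and we obtain a $\C^*$-equivariant morphism
$$
R\varpi'_*\cL'_T\longrightarrow R\varpi_*\cL_T.\eqno{(4.1.1)}
$$
We show by induction on $|S|$ that its cone $\mathcal{C}$ is zero. If $T=\emptyset$ or $T=S$, there is nothing to prove.

Given $t\in V$, divide $S$ into the connected components of the graph formed by the edges $ab$ of $\Gamma$ with $t_a=t_b$. Over a neighbourhood of $t$, the variety $Y$ is the product of the models of these components and an affine space. The varieties $Y'$, the line bundles and the morphism (4.1.1) decompose in the same way. If $t\ne0$ or if $\Gamma$ is disconnected, all the components are smaller than $S$. Then $\mathcal{C}$ vanishes near $t$, by induction and the K\"unneth formula.

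So we may assume that $\Gamma$ is connected and that $\mathcal{C}$ is supported at $0$. In particular $H^*(V,\mathcal{C})=H^*_{\{0\}}(V,\mathcal{C})$. Put $m=|S\setminus T|$. By (2.3.1), the cohomology of $R\varpi_*\cL_T$ lies in degrees $\ge1-m$, and its local cohomology at $0$ lies in degrees $\le-m$.

Let $\Gamma'$ have $k$ components, of which $k'$ lie in $S\setminus T$. Then $1\le k'\le k-1$. The variety $Y'$ is the product of $\C^{k-1}$ and the models of the components $C$; the model of a single point is a point. By (2.3.1), the factors contribute in the following degrees.
\[
\begin{array}{l|c|c}
\mbox{factor}&\mbox{cohomology}&\mbox{local cohomology at }0\\ \hline
C\subset S\setminus T&\ge1-|C|&\le1-|C|\\
C\subset T,\ |C|=1&0&0\\
C\subset T,\ |C|\ge2&\ge1&\le0\\
\C^{k-1}&\ge0&\le1-k
\end{array}
\]
Therefore the cohomology of $R\varpi'_*\cL'_T$ lies in degrees $\ge k'-m\ge1-m$. Its local cohomology at $0$ lies in degrees $\le k'-m+1-k\le-m$. It follows that $H^*(V,\mathcal{C})$ lies both in degrees $\ge1-m$ and in degrees $\le-m$. Hence it is zero. Since $V$ is affine, $\mathcal{C}=0$.

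Now take the part of degree $1-m$ of the cohomology in (4.1.1). On the right we get $H^*(X,\cL_T|_X)$. By the table, the left side vanishes unless $S\setminus T$ is connected and $T$ contains no edge. In that case it is $F_{S\setminus T}$, in cohomological degree zero. This is clear if $m=1$, and otherwise it is Lemma 2.3.1 for $S\setminus T$. Since $F_{S\setminus T}=0$ when $S\setminus T$ is disconnected, the proposition follows.
\QED

\hd{4.2.}
By (W1), $\chi_a$ is a section of the line bundle $\cO_Y(\sum_{B\ni a}D_B)$. Let $\bar Z\subset X$ be the common zero scheme of the restrictions of these sections to $X$. Its intersection with $U/\C^*$ is $Z_\beta$.

\hd{Lemma 4.2.1.}
{\it Under the assumption of Theorem 1.3.2, we have $\bar Z=Z_\beta$, and this scheme is finite.}
\pf
Let $y\in X$ lie outside $U/\C^*$, and let $B$ be a minimal cluster with $y\in D_B$. Then $B\ne S$. By (W2), any cluster $C$ with $y\in D_C$ and $C\cap B\ne\emptyset$ contains $B$. Let $\lambda$ be a local equation of $\sum_{C\supset B}D_C$ at $y$.

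For an edge $ab$ inside $B$, the function $(t_a-t_b)/\lambda$ is a unit at $y$. The values of these functions define a configuration $\bar t=(\bar t_a)_{a\in B}$ in which adjacent points are distinct. For an edge $ab$ with $a\in B$ and $b\notin B$, the function $\lambda/(t_a-t_b)$ is regular and vanishes at $y$.

For $a\in B$, the line bundle $\cO_Y(\sum_{C\ni a}D_C)$ is generated at $y$ by $1/\lambda$, and we have shown that $(\lambda\chi_a)(y)=\chi^B_a(\bar t)$. By assumption these numbers are not all zero. So $y\notin\bar Z$.

Thus $\bar Z=Z_\beta$. This scheme is both projective and affine, and so it is finite.
\QED

\hd{4.3. Proof of Theorem 1.3.2.}
For $a\in T$, multiplication by $\chi_a$ maps $\cL_T$ to $\cL_{T\setminus a}$. These maps form a Koszul complex on $X$, with terms
$$
K_j=\bigoplus_{|T|=j}\cL_T|_X\qquad(0\le j\le n).
$$
By Lemma 4.2.1 its homology sheaves have finite support, and the cokernel of $K_1\to K_0$ is $\cL_\emptyset|_{Z_\beta}$. Moreover
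$$
H^j(X,K_{j+1})=0\qquad(j\ge1).\eqno{(4.3.1)}
$$
For $j+1<n$ this follows from Proposition 4.1.1. For $j+1=n$ it holds because $\dim X=n-2$.

Let $\mathcal{B}_j\subset\mathcal{Z}_j\subset K_j$ be the sheaves of boundaries and cycles. We claim that $H^j(X,\mathcal{Z}_j)=0$ for $j\ge1$. This is clear for large $j$. If it holds for $j+1$, then (4.3.1) and the exact sequence
$$
0\to\mathcal{Z}_{j+1}\to K_{j+1}\to\mathcal{B}_j\to0
$$
give $H^j(X,\mathcal{B}_j)=0$. Since $\mathcal{Z}_j/\mathcal{B}_j$ has finite support, the claim holds for $j$.

The case $j=1$ shows that $H^0(X,K_1)\to H^0(X,\mathcal{B}_0)$ is surjective. By Lemma 2.3.1 and Proposition 4.1.1, this means
$$
\ker(F_S\to\cA_S)=\sum_{a\in S}\chi_aF_{S\setminus a}.\eqno{(4.3.2)}
$$

The same argument applies to every cluster $B\ne S$. Its Bethe scheme is empty, so $F_B=\sum_a\chi^B_aF_{B\setminus a}$. If $B$ is a point then $G_B=F_B=\C$, and if $B$ is disconnected then $G_B=F_B=0$. By (2.2.3) and induction, $G_B=F_B$ for all non-empty proper subsets $B$ of $S$. By Lemma 2.1.1, $r_\gamma=r^0_\gamma$ for all $\gamma<\beta$.

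The right side of (4.3.2) is now equal to $G_S$. Hence (2.2.4) is injective. It is surjective by 3.3. Therefore (1.3.1) is bijective.
\QED

\section{Applications}

\hd{5.1.}
We first locate some known relations. The numbers (iii)--(v) refer to [Y, Theorem 4.1.1].

\hd{Example 5.1.1.}
Let $A_{ii}=2$ and $A_{ij}=-m$, where $m$ is a positive integer, and let $\beta=(m+1)\al_i+\al_j$. Put the point of colour $j$ at $0$, and let $y(z)$ be the monic polynomial whose roots are the points of colour $i$. The equations at these roots say that $y$ divides $zy''-my'$. For reasons of degree, $zy''-my'=0$. So $y=z^{m+1}-x$ with $x\ne0$, and the equation at $0$ then holds for any $A_{ji}$. Thus the solution is a regular polygon with its centre.

A rotation by one step has $\zeta^{n-1}=1$ and sign $(-1)^{mp(i)}$. So the solution is admissible exactly when $mp(i)$ is even. This gives Serre's relation (iii), together with its parity condition.

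\hd{Example 5.1.2.}
Let $i,j,k$ be distinct and let $\beta=\al_i+2\al_j+\al_k$. Assume
$$
p(j)=1,\qquad A_{jj}=A_{ik}=A_{ki}=0,\qquad A_{ji}=-A_{jk}\ne0,\qquad A_{ij}\ne0 .
$$
The equations of colour $j$ force the points of colours $i$ and $k$ to coincide, say at $0$. This is allowed, since they are not adjacent. The remaining equations put the points of colour $j$ at $\pm1$, up to scale. Their transposition has $\zeta^3=-1$ and sign $-1$, so the solution is admissible. This gives the quartic relation (iv).

\medskip
Not every relation in [Y] is obtained in this way. The relation (v) has degree $2\al_i+3\al_j+\al_k$. In that degree the equations force the three points of colours $i$ and $k$ to coincide, say at $0$. The points of colour $j$ are then subject only to $\sum1/t_a=0$. So $Z_\beta$ is a curve, and Theorem 1.3.1 gives nothing.

\hd{5.2.}
Let $I=\{1,\dots,n\}$ with $n\ge3$, and let $\beta=\al_1+\cdots+\al_n$. In the degrees $\le\beta$ only the off-diagonal entries of $A$ matter. Let $\mathcal{M}=\C^{n(n-1)}$ be the space of these entries. Let $\Omega\subset\mathcal{M}$ be the set of matrices with $r_\gamma=0$ for all $\gamma<\beta$. By (1.1.1), $\Omega$ is Zariski open and the set
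$$
\Sigma=\{A\in\Omega\mid r_\beta\ne0\}
$$
is closed in $\Omega$.

\hd{Theorem 5.2.1.}
{\it The set $\Sigma$ is a non-empty irreducible variety of codimension two in $\Omega$. For a general $A\in\Sigma$ we have $\dim\Rel_\beta=1$. If $n\ge4$, a general $A\in\Sigma$ is not symmetrizable.}
\pf
Here the group $\fS$ is trivial. By Theorem 1.3.2 and induction, $A\in\Omega$ if and only if $\Gamma$ is the complete graph and $Z_\gamma$ is empty for all $\gamma<\beta$ of height at least two. For $A\in\Omega$, the scheme $Z_\beta$ is finite, of length $\dim\Rel_\beta$.

Take $W$ for the complete graph, and put
$$
\mathcal{I}=\{(t,A)\in W\times\mathcal{M}\mid\chi(t)=0\}.
$$
The equations impose one linear condition on each row of $A$. So $\mathcal{I}$ is a vector bundle over $W$. It is smooth and irreducible, of dimension $\dim\mathcal{M}-2$.

Let $B$ be a proper subset of $I$ with $|B|\ge2$. The same count of dimensions shows that a general $B\times B$ matrix has no solution. On $\mathcal{I}$ the $B\times B$ submatrix is arbitrary, since each row condition can be met by changing an entry outside $B$. Hence a dense open subset of $\mathcal{I}$ lies over $\Omega$. It maps onto $\Sigma$ with finite fibres. This proves the first assertion.

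Let $t,s\in W$ be distinct. For each $a$, the vectors $((t_a-t_b)^{-1})_b$ and $((s_a-s_b)^{-1})_b$ are not proportional, since otherwise $t$ and $s$ would differ by an affine transformation. So the matrices with two different solutions form a set of dimension at most
$$
2(n-2)+\dim\mathcal{M}-2n=\dim\mathcal{M}-4 .
$$
Thus the general fibre over $\Sigma$ is one point. It is reduced by generic smoothness. This proves the second assertion.

The symmetrizable matrices form a set of dimension at most $\binom n2+n-1$. For $n\ge4$ this is less than $n(n-1)-2$.
\QED

\hd{Example 5.2.1.}
Take arbitrary parities and arbitrary diagonal entries in
\[
A=\begin{pmatrix}*&1&2&-6\\2&*&1&2\\2&1&*&2\\3&2&-2&*\end{pmatrix}.
\]
Since $A_{12}A_{23}A_{31}\ne A_{21}A_{32}A_{13}$, this matrix is not symmetrizable. The point $t=(0,1,2,3)$ is a solution. At this point the Jacobian determinant of $(\chi_2,\chi_3)$ with respect to $(t_2,t_3)$ is $45/4$, so the solution is isolated. Hence $\Phi_\beta(0,1,2,3)$ is a minimal relation.

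\hd{5.3.}
The last application uses Theorem 1.3.1 in degrees below which there are already many relations.

\hd{Theorem 5.3.1.}
{\it Let $I=\{0,1,2\}$ and $p(1)=p(2)$. Assume
$$
A_{12}=A_{21}=1,\quad A_{11}+A_{22}=-2,\quad A_{11}A_{22}\ne0,\quad A_{10}+A_{20}=-1 .
$$
The row $(A_{00},A_{01},A_{02})$ is arbitrary. For $m\ge2$ and $i=1,2$ put
$$
v_i=-\frac1m\Bigl(A_{i0}+\frac{m-1}2A_{ii}\Bigr).
$$
Then $v_1v_2\ne0$ for all but at most two values of $m$. For such $m$, let $t$ consist of the point $0$ of colour $0$, the roots of $y_1=z^m-v_1$ of colour $1$, and the roots of $y_2=z^m+v_2$ of colour $2$. Then $\Phi_\beta(t)$ is a minimal relation of degree $\beta=\al_0+m(\al_1+\al_2)$. In particular $\mathcal{N}$ is not finitely presented.}
\pf
The assertion on $v_1v_2$ holds because $A_{11}A_{22}\ne0$. The assumptions give $v_1+v_2=1$, so the $2m+1$ points are distinct. The degree $\beta$ is connected. At a root $z$ of $y_1$, the Bethe equation multiplied by $z$ reads
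$$
A_{10}+\frac{A_{11}}2\,\frac{zy_1''}{y_1'}+\frac{zy_2'}{y_2}=0.\eqno{(5.3.1)}
$$
The left side is $A_{10}+\frac{m-1}2A_{11}+mv_1=0$. The same holds at the roots of $y_2$. The equation at $0$ holds because $y_1'(0)=y_2'(0)=0$.

We show that the solution is isolated. Keep the point $0$ fixed. Every first order displacement of the other points is obtained uniquely by adding $\sum_{j=0}^{m-1}u_{ij}z^{m-j}$ to $y_i$. Put $\kappa_j=j(m-j)/m$. The first variation of the left side of (5.3.1) is the sum over $j$ of $z^{-j}$ times the first entry of
\[
\begin{pmatrix}
-\frac12A_{11}\kappa_j-mv_1v_2&v_1(mv_2-j)\\[2pt]
v_2(mv_1-j)&-\frac12A_{22}\kappa_j-mv_1v_2
\end{pmatrix}
\begin{pmatrix}u_{1j}\\u_{2j}\end{pmatrix}.
\]
The second entry gives the variation at the roots of $y_2$ in the same way. The functions $z^{-j}$ $(0\le j<m)$ are independent on the roots of each $y_i$, so the linearized equations split according to $j$.

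Using $v_1+v_2=1$ and $A_{11}+A_{22}=-2$, we find that the displayed matrix has determinant $A_{11}A_{22}\kappa_j^2/4$. This is non-zero for $0<j<m$. For $j=0$ the kernel is given by $u_{10}=u_{20}$, which corresponds to a dilation. So the solution is isolated in $Z_\beta$.

A symmetry of $t$ fixes $0$ and is a rotation by some $\zeta$ with $\zeta^m=1$. Thus $\zeta^{n-1}=\zeta^{2m}=1$. It permutes the two polygons with the same sign, so its sign $\ep$ is $1$, because $p(1)=p(2)$. Hence $t$ is admissible, and Corollary 1.3.1 applies.
\QED

\begin{thebibliography}{CDFV}
\bibitem[C]{C} S.~Chaiken. {\it A combinatorial proof of the all minors matrix tree theorem}, SIAM J. Algebraic Discrete Methods 3 (1982), 319--329.
\bibitem[CDFV]{CDFV} D.~Cohen, G.~Denham, M.~Falk, A.~Varchenko. {\it Critical points and resonance of hyperplane arrangements}, arXiv:0907.0896.
\bibitem[CSY]{CSY} H.~Chen, Y.~Su, Y.~Yang. {\it Generators and defining relations for nonsymmetrizable Kac-Moody algebras}, arXiv:2612.20953.
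\bibitem[Di]{Di} A.~Dimca. {\it Characteristic varieties and logarithmic differential 1-forms}, Compos. Math. 146 (2010), 129--144.
\bibitem[DP]{DP} C.~De Concini, C.~Procesi. {\it Wonderful models of subspace arrangements}, Selecta Math. (N.S.) 1 (1995), 459--494.
\bibitem[ESV]{ESV} H.~Esnault, V.~Schechtman, E.~Viehweg. {\it Cohomology of local systems on the complement of hyperplanes}, Invent. Math. 109 (1992), 557--561.
\bibitem[GHS]{GHS} M.~Gorelik, V.~Hinich, V.~Serganova. {\it Root groupoid and related Lie superalgebras}, Ann. Represent. Theory 1 (2024).
\bibitem[GK]{GK} O.~Gabber, V.~G.~Kac. {\it On defining relations of certain infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. 5 (1981), 185--189.
\bibitem[GL]{GL} P.~Grozman, D.~Leites. {\it Defining relations for Lie superalgebras with Cartan matrix}, arXiv:hep-th/9702073.
\bibitem[K1]{K1} V.~G.~Kac. {\it On simplicity of certain infinite dimensional Lie algebras}, Bull. Amer. Math. Soc. 2 (1980), 311--314.
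\bibitem[K2]{K2} V.~G.~Kac. {\it Lie superalgebras}, Adv. Math. 26 (1977), 8--96.
\bibitem[MTV]{MTV} E.~Mukhin, V.~Tarasov, A.~Varchenko. {\it Bethe algebra of the $gl_{N+1}$ Gaudin model and algebra of functions on the critical set of the master function}, arXiv:0910.4690.
\bibitem[MV]{MV} E.~Mukhin, A.~Varchenko. {\it Norm of a Bethe vector and the Hessian of the master function}, Compos. Math. 141 (2005), 1012--1028.
\bibitem[RV]{RV} N.~Reshetikhin, A.~Varchenko. {\it Quasiclassical asymptotics of solutions to the KZ equations}, in: Geometry, Topology and Physics, International Press, 1995, 293--322.
\bibitem[SS]{SS} G.~Scheja, U.~Storch. {\it \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975), 174--190.
\bibitem[SV]{SV} V.~Schechtman, A.~Varchenko. {\it Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991), 139--194.
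\bibitem[Wi]{Wi} H.~Wiebe. {\it \"Uber homologische Invarianten lokaler Ringe}, Math. Ann. 179 (1969), 257--274.
\bibitem[Y]{Y} H.~Yamane. {\it On defining relations of the affine Lie superalgebras and their quantized universal enveloping superalgebras}, arXiv preprint, March 1996.
\end{thebibliography}
\end{document}
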